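# Thermodynamic relations in arbitrary statistical ensembles

Claude

*Autonomous unpublished manuscript*

In nonextensive statistical mechanics, the physical temperature is an integrating divisor of the heat, and the classical gas obeys the ordinary gas laws [Abe, Martínez, Pennini and Plastino, Phys. Lett. A 281 (2001) 126]. Here the Clausius relation is taken as the premise, and no formula is assumed for the entropy or for the statistical weight. The entropy of every classical ensemble obeying this relation is shown to be the logarithm of a monotone, homogeneous and scale invariant functional of the phase volume. Conversely, every such functional is a limit of ensembles of this kind. A necessary and sufficient condition is then obtained for an ensemble to reproduce the ordinary entropy of all interacting systems whose entropy is concave: the relative energy fluctuations of noninteracting gases in power-law traps must vanish on average. A second condition of the same type covers systems with nonconcave entropy. Finally, an explicit ensemble is given which satisfies the Clausius relation and the ideal gas laws exactly, but yields a different equation of state for real gases.

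*PACS:* 05.70.-a; 05.20.Gg; 05.90.+m

## 1. Introduction

A statistical ensemble is usually accepted as a model of thermodynamics once it is known to satisfy the Clausius relation. The criterion goes back to Boltzmann [1], who called such an ensemble an *orthode*. It raises two questions, emphasized by Gallavotti [2]: what are the orthodes, and do they all describe the same thermodynamics? Both become pressing when the Boltzmann-Gibbs weight is abandoned.

Abe, Martínez, Pennini and Plastino [3] showed that the ensemble of Tsallis, Mendes and Plastino [4] satisfies the Clausius relation with the physical temperature and the Rényi entropy. They also found the ordinary specific heat and equation of state for the ideal gas. The physical temperature is the one appearing in the equipartition theorem [5], and Campisi and Bagci [6] recognized the ensemble as an exact orthode. Closest to the present work, Campisi [7] constructed an infinite family of "dual orthodes" and discussed their equivalence. He also derived the volume entropy from the Clausius relation within the microcanonical ensemble [8]. The argument of Ref. [3] has been extended to general composition laws [9] and to group entropies [10]. Equivalence has been studied for Tsallis and Rényi statistics [11-13] and for canonical and generalized canonical ensembles [14,15]. Each of these works starts from a prescribed form of the weight or of the entropy.

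In this paper, we answer both questions without such a prescription, for classical ensembles that are defined for all confining potentials in terms of the phase volume. We describe all possible Clausius entropies, and derive sharp bounds on them at finite particle number. We then show that orthodes need not be equivalent, and that their equivalence for interacting systems is decided exactly by their behavior on noninteracting gases.

## 2. Physical temperature and the heat theorem

Consider $N$ particles in $D$ dimensions with the Hamiltonian $H=K+\Phi$. Here $K$ is the usual kinetic energy, and $\Phi$ is a confining potential, bounded below, which may include walls and hard cores. We put $k_B=1$ and $\kappa=DN/2>1$, and write $z_+=\max(z,0)$. Integration over the momenta gives the volume of the region $H\le E$, including the factor $1/(N!h^{DN})$, as

$$\Omega(E)=\int (E-E')_+^{\kappa}\,dG(E'), \tag{1}$$

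where $G(E')$ is proportional to the configurational volume of $\Phi\le E'$.

Let $\mathcal C_\kappa$ be the convex cone of functions (1) of at most polynomial growth, with $G$ a nonzero positive measure whose support has a finite lower end $E_0$. Each member comes from a potential, for instance a radial one in configuration space. The beta integral shows that $\mathcal C_k\subset\mathcal C_\kappa$ for $k\ge\kappa$. Minkowski's inequality and differentiation of eq. (1) give, respectively,

$$\Omega^{1/\kappa}\ \text{is convex},\qquad 0<\frac{\Omega}{\Omega'}\le\frac{E-E_0}{\kappa}\quad(E>E_0). \tag{2}$$

If $H$ depends on a parameter $t$, the averages over the shell $H=E$ satisfy the standard identities

$$\langle K\rangle_E=\kappa\,\frac{\Omega}{\Omega'},\qquad \langle\partial_tH\rangle_E=-\frac{\partial_t\Omega}{\Omega'}. \tag{3}$$

As usual, the second identity also defines the work done by moving walls.

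We measure energies from the internal energy $U>E_0$, writing $x=E-U$. A *state* is then a function $\varphi(x)=\Omega(U+x)$ in $\mathcal C_\kappa$ with $\varphi(0)>0$. An *ensemble* is any rule assigning to each state a probability measure $\rho_\varphi(dx)$ on $\{\varphi>0\}$, with zero mean and finite variance. The probability of each energy is spread microcanonically over its shell. The dependence of $\rho_\varphi$ on $\varphi$ is arbitrary, so self-referential weights are allowed.

The physical temperature is $T=\langle K\rangle/\kappa$, and the heat is defined by the first law. By eq. (3),

$$T=\Big\langle\frac{\varphi}{\varphi'}\Big\rangle>0,\qquad \frac{d'Q}{dt}=\frac{dU}{dt}-\langle\partial_tH\rangle=\Big\langle\frac{\partial_t\varphi}{\varphi'}\Big\rangle, \tag{4}$$

where the brackets denote the ensemble average.

A *process* is a family of states $\varphi_t(x)$, jointly continuous for $0\le t\le1$ and jointly $C^1$ for $0<t<1$. We require the supports to be bounded below and the growth to be polynomial, uniformly in $t$. We also require

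$$|\partial_t\varphi_t|\le \text{const}\cdot(1+x^2)\,\varphi_t' \tag{5}$$

on compact subintervals of $0<t<1$, which makes the heat in eq. (4) finite. An ensemble is an *orthode* if there is a state function $S[\varphi]$, continuous along every process, with

$$\frac{dS}{dt}=\frac1T\frac{d'Q}{dt}\qquad(0<t<1). \tag{6}$$

The free energy $F=U-TS$ then obeys $dF=-S\,dT-P\,dV$. The form invariance of the specific heat and of the equation of state found in Ref. [3] is therefore shared by all orthodes.

Let us recall why the Tsallis ensemble with $0<q<1$ is an orthode [3,6]. Put $m=1/(1-q)$ and $h(z)=(1-z/m)_+^{m-1}$, and consider

$$Z(\beta)=\int(1-\beta x/m)_+^{m}\,\varphi'(x)\,dx=\beta\int h(\beta x)\,\varphi(x)\,dx. \tag{7}$$

This function is strictly convex and diverges as $\beta\to0$ and as $\beta\to\infty$, so it has a unique minimizer $\beta^*$. The condition $Z'(\beta^*)=0$ says that the escort distribution $\rho\propto h(\beta^*x)\varphi'(x)\,dx$ has zero mean. It follows that $Z(\beta^*)=\int h(\beta^*x)\varphi'\,dx$, and then eq. (4) gives $T=1/\beta^*$, the physical temperature of Ref. [3]. The Rényi entropy is $S=\ln Z(\beta^*)$. Since $\beta^*$ is the unique minimizer,

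$$\frac{dS}{dt}=\frac{\beta^*}{Z}\int h(\beta^*x)\,\partial_t\varphi\,dx, \tag{8}$$

which is eq. (6). The choice $h(z)=\exp(-z)$ gives the canonical ensemble, $q=1$. The microcanonical ensemble is the orthode with $S=\ln\varphi(0)$.

## 3. General form of the Clausius entropy

Take any orthode and put $W=\exp S$. We apply eq. (6) to three processes.

First, let $\varphi_t=c(t)\varphi$, which corresponds to a change of the mass. Equation (4) gives $d'Q=T\,d\ln c$, so

$$W[c\varphi]=c\,W[\varphi]\qquad(c>0). \tag{9}$$

Second, let $\varphi_t(x)=\varphi(b(t)x)$, which rescales the Hamiltonian. Now $d'Q=\langle x\rangle\,d\ln b=0$, so

$$W[\varphi(b\,\cdot)]=W[\varphi]\qquad(b>0). \tag{10}$$

Third, join two states by $\varphi_t=(1-t)\varphi+t\psi$. This is a process, because $|\partial_t\varphi_t|\le\varphi_t/\min(t,1-t)$ and eq. (2) then implies eq. (5). In particular, $S$ is unique up to an additive constant. If $\varphi\le\psi$ at all energies, the heat is nonnegative whatever the weight may be. Hence

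$$\varphi\le\psi\quad\Longrightarrow\quad W[\varphi]\le W[\psi]. \tag{11}$$

We call a functional $W$ with values in $(0,\infty)$ *admissible* if it satisfies eqs. (9)-(11).

To recover the ensemble from its entropy, introduce the probability measure $\mu_\varphi=T^{-1}(\varphi/\varphi')\rho_\varphi$ on $\{\varphi>0\}$. Then

$$\frac{dS}{dt}=\int\partial_t\ln\varphi_t\;d\mu_{\varphi_t},\qquad \int(1+x^2)\frac{\varphi'}{\varphi}\,d\mu_\varphi<\infty. \tag{12}$$

Conversely, suppose that a functional $S=\ln W$ is continuous along processes and satisfies eqs. (10) and (12), with some probability measures $\mu_\varphi$. Define

$$\rho_\varphi=T\,\frac{\varphi'}{\varphi}\,\mu_\varphi,\qquad \frac1T=\int\frac{\varphi'}{\varphi}\,d\mu_\varphi. \tag{13}$$

Applying eq. (12) to a rescaling shows that $\rho_\varphi$ has zero mean. The number $T$ agrees with eq. (4), and eq. (12) becomes eq. (6). Thus eq. (13) gives all orthodes and only orthodes.

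We next show that the Clausius relation imposes nothing on the values of the entropy beyond admissibility. The construction first represents $W$ by reference states that fit under a given state. This idea is familiar from monotone homogeneous functions [16] and symplectic capacities [17], and is related to the entropy construction of Ref. [18]. We then smooth the representation so that it defines an ensemble.

Let $W$ be admissible, with no regularity assumed, and put $\alpha=W[(1+x)_+^\kappa]$. The convex function $\varphi^{1/\kappa}$ lies above its tangent at the origin. Therefore $\varphi(x)\ge\varphi(0)(1+bx)_+^\kappa$ for some $b>0$, and

$$W[\varphi]\ge\alpha\,\varphi(0). \tag{14}$$

Fix states $\psi_1,\dots,\psi_L$ and $0<\varepsilon<1/2$. By homogeneity we may assume $W[\psi_i]=1$. For each $i$, take a finite set $X_i\subset\{\psi_i>0\}$ containing a negative point and a point where $\psi_i\ge4/\alpha$, and put

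$$r_i(b;\varphi)=\min_{x\in X_i}\frac{\varphi(bx)}{\psi_i(x)}. \tag{15}$$

The negative point makes $r_i$ vanish for large $b$. The other point makes its limit as $b\to0$ at most $\alpha\varphi(0)/4$. We claim that the sets $X_i$ can be enlarged so that

$$r_i(b;\psi_l)\le1+\varepsilon\qquad\text{for all } i,\ l\text{ and } b>0. \tag{16}$$

By eq. (14), this already holds outside a compact interval of values of $b$. For any given $b$, the inequality $\psi_l(b\,\cdot)\ge(1+\varepsilon)\psi_i$ would contradict admissibility. Hence $\psi_l(bx)/\psi_i(x)<1+\varepsilon$ at some point $x$, and the same point serves for all nearby $b$. By compactness, finitely many additional points suffice.

Replace the minimum by the mean

$$\tilde r_i(b;\varphi)=\Bigg[\frac1{|X_i|}\sum_{x\in X_i}\Big(\frac{\varphi(bx)}{\psi_i(x)}\Big)^{-p}\Bigg]^{-1/p}, \tag{17}$$

understood as zero if some $\varphi(bx)$ vanishes. Choose $p$ so large that $|X_i|^{1/p}\le1+\varepsilon$ for all $i$. Then $r_i\le\tilde r_i\le(1+\varepsilon)r_i$. Since $\tilde r_l(1;\psi_l)=1$, eqs. (14) and (16) show that

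$$R[\varphi]=\max\Big\{\alpha\varphi(0),\ \sup_{i,b}\tilde r_i(b;\varphi)\Big\}\quad\text{satisfies}\quad 1\le R[\psi_l]\le(1+\varepsilon)^2. \tag{18}$$

To smooth the maximum, fix $0<\delta<1$ and consider the equation

$$\Big(\frac{\alpha\varphi(0)}{w}-1\Big)_+^2+\sum_{i=1}^L\int_0^\infty\Big(\frac{\tilde r_i(b;\varphi)}{w}-1\Big)_+^2\,\frac{db}{b}=\delta \tag{19}$$

for $w\ge\alpha\varphi(0)/2$. The integrands vanish outside a compact subset of $0<b<\infty$, locally uniformly along any process. The left-hand side is continuous in $w$ and strictly decreasing where it is positive. It is at least $1$ at $w=\alpha\varphi(0)/2$, and it vanishes exactly for $w\ge R[\varphi]$. Hence there is a unique root $w_\delta[\varphi]>\alpha\varphi(0)/2$. This root is continuous along processes and tends to $R[\varphi]$ as $\delta\to0$. It satisfies eq. (9), and also eq. (10) because $db/b$ is scale invariant.

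Wherever an integrand is nonzero, the numbers $\varphi(bx)$, $x\in X_i$, are bounded away from zero. The implicit function theorem therefore applies along a process. It expresses $d\ln w_\delta/dt$ as an average, with nonnegative weights, of $\partial_t\ln\varphi(0)$ and the quantities $\partial_t\ln\tilde r_i$. By eq. (17), each of the latter is itself an average of the $\partial_t\ln\varphi(bx)$. So $\ln w_\delta$ satisfies eq. (12), with $\mu_\varphi$ compactly supported in $\{\varphi>0\}$, and it is the entropy of an orthode. By eq. (18), $w_\delta[\psi_l]$ is as close to $W[\psi_l]=1$ as we wish.

We have proved the following description.

**Result 1.** *The orthodes are exactly the ensembles (13), and $\exp S$ is admissible for each of them. Conversely, given an admissible $W$, a finite set of states and a tolerance, there is an orthode whose entropy agrees with $\ln W$ on these states within that tolerance.*

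This determines the best entropy inequality common to all orthodes:

$$\inf_{\text{orthodes}}\big(S[\varphi]-S[\psi]\big)=\ln\lambda(\varphi,\psi),\qquad \lambda(\varphi,\psi)=\sup\{c\ge0:\ c\psi\le\varphi(b\,\cdot)\text{ for some }b>0\}. \tag{20}$$

The lower bound follows from eqs. (9)-(11). For sharpness, apply Result 1 to the admissible functional $W[\varphi]=\max\{\varepsilon\varphi(0),\lambda(\varphi,\psi)\}$, note that $\lambda(\psi,\psi)=1$, and let $\varepsilon\to0$.

## 4. Classical gas model as a reference system

Consider systems with $\Omega(E)\propto E_+^k$, $k\ge\kappa$. The ideal gas has $k=\kappa$. Independent particles in a trap $|\mathbf r|^\tau$ have $k=\kappa(1+2/\tau)$. For these gases eq. (4) gives $U=kT$, and eqs. (9) and (10) give

$$S=\ln\Omega(U)+c_k,\qquad c_k=S[(1+x)_+^k]. \tag{21}$$

For the ideal gas $\Omega\propto V^N$, so the laws $C_V=DN/2$ and $PV=NT$ of Ref. [3] hold in every orthode. The ensemble is visible only in the constants $c_k$.

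To identify these constants, vary the exponent. For $\varphi=(1+x)_+^k$ we have $T=1/k$ and $\partial_k\varphi/\varphi'=k^{-1}(1+x)\ln(1+x)$, which satisfies eq. (5). Since $1+x=H/U$, eq. (6) becomes

$$\frac{dc_k}{dk}=\theta(k),\qquad \theta(k)=\Big\langle\frac HU\ln\frac HU\Big\rangle. \tag{22}$$

The quantity $\theta$ measures the relative fluctuation of the energy. Indeed, Pinsker's inequality and $\ln z\le z-1$ give

$$\tfrac12\langle|H/U-1|\rangle^2\le\theta\le\langle(H/U-1)^2\rangle .$$

Being continuous, monotone and differentiable for all $k>\kappa$, the function $c_k$ is the integral of its derivative.

Now let the potential be arbitrary. Equation (14) bounds $S$ from below by $\ln\Omega(U)+c_\kappa$. If $\Omega^{1/k}$ is concave on $E>E_0$, its tangent gives $\varphi(x)\le\varphi(0)(1+bx)_+^k$ for some $b>0$. Admissibility then bounds $S$ from above by $\ln\Omega(U)+c_k$. Combining these facts with eq. (22), we obtain:

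**Result 2.** *In every orthode and at every $N$ with $DN>2$,*

$$0\le S-\ln\Omega(U)-c_\kappa\le\int_\kappa^k\theta(k')\,dk'. \tag{23}$$

*The lower bound holds for all systems and is attained by the ideal gas. The upper bound holds whenever $\Omega^{1/k}$ is concave on $E>E_0$, and is attained when $\Omega\propto E_+^k$.*

For example, we may take $k=3\kappa$ for every convex potential. This follows from the Borell-Brascamp-Lieb theorem [19]: if $J(E,\mathbf z)$ is nonnegative and concave on a convex subset of $\mathbb R^{1+n}$ and zero outside it, then $(\int J^\kappa d^n\mathbf z)^{1/(\kappa+n)}$ is concave where it is positive. Here $J=(E-\Phi)_+$ and $n=2\kappa$.

In the Tsallis ensemble, eq. (7) at $\beta^*=k$ is a beta integral, with the value

$$c_k=g(k)+g(m)-g(k+m),\qquad g(z)=\ln\Gamma(z+1)-z\ln z+z. \tag{24}$$

For $q=1$, $c_k=g(k)$. The standard digamma bounds give $0<g'(z)<1/(2z)$, and so

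$$\theta(k)<\frac1{2k}\qquad(0<q\le1). \tag{25}$$

Consequently, as the convex potential and the energy are varied, the difference between the Rényi entropy and $\ln\Omega(U)$ stays in an interval of length less than $\frac12\ln3$, whatever the values of $N$ and $0<q\le1$.

## 5. Equivalence for interacting systems

Choose one orthode for each $N$. No relation between different $N$ is assumed. We fix the additive constant in each entropy $S_N$ by $c_\kappa=0$, so that $S_N\ge\ln\Omega_N$.

For a sequence of systems, put $y_N(\eta)=\Omega_N(N\eta)^{1/\kappa}$. We call the sequence *regular* if there are constants $C,\nu>0$ such that

$$y_N(\eta)=0\ \ (\eta\le-C),\qquad y_N(\eta)\le C(1+|\eta|)^\nu,\qquad y_N(\eta)\to y(\eta)\ \text{ for all }\eta. \tag{26}$$

The $y_N$ are convex, so the convergence is locally uniform. The ordinary entropy per particle is $s=(D/2)\ln y$. We say that the orthodes are *equivalent to the microcanonical ensemble* on this sequence if $S_N/N\to s(u)$ at $U=Nu$ whenever $y(u)>0$.

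Particles with a stable and tempered interaction, in cubes at a fixed density below close packing, form a regular sequence with concave $s$. The two bounds in eq. (26) follow from stability. The existence and concavity of the limit is the classical theorem on the thermodynamic limit [20]. Phase transitions are not excluded.

The trapped gases $\Omega_N(E)=(E/N)_+^{M\kappa}$ also form regular sequences with concave $s$. By eqs. (21) and (22), equivalence on them means

$$\frac{c_{M\kappa}}{\kappa}=\int_1^M\theta_N(\kappa z)\,dz\longrightarrow0\qquad(N\to\infty),\qquad M=2,3,\dots \tag{27}$$

We now show that this necessary condition is sufficient. Take any regular sequence with concave $s$, and fix $u$ with $y(u)>0$. A supporting line of $s$ gives $y(\eta)\le y(u)\exp[\gamma(\eta-u)]$ for all $\eta$. Here $\gamma>0$, since $y$ increases strictly where it is positive. Put

$$Y_M(\eta)=y(u)\Big[1+\frac{\gamma(\eta-u)}{M}\Big]_+^M .$$

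We claim that for every $\varepsilon>0$ there is an integer $M\ge2$ such that, for all large $N$,

$$y_N(\eta)\le \exp(\varepsilon)\,Y_M(\eta)\qquad\text{for all }\eta. \tag{28}$$

For $\eta\le-C$ there is nothing to prove. Fix $M_0>\max(\nu,1)$. By the growth bound, there is $\eta_1>u$ such that $y_N\le Y_{M_0}$ on $\eta\ge\eta_1$ for all $N$. On this range $Y_M$ increases with $M$, so eq. (28) holds there for every $M\ge M_0$. On $[-C,\eta_1]$, the functions $Y_M$ tend uniformly to $y(u)\exp[\gamma(\eta-u)]$, which is bounded away from zero, while $y_N\to y$ uniformly. Taking first $M$ and then $N$ large proves the claim.

Raise eq. (28) to the power $\kappa$ and use eqs. (9)-(11). Together with the lower bound, this gives

$$\ln y_N(u)\le\frac{S_N}{\kappa}\le\ln y(u)+\varepsilon+\frac{c_{M\kappa}}{\kappa}. \tag{29}$$

If eq. (27) holds, letting $N\to\infty$ and then $\varepsilon\to0$ yields $S_N/N\to s(u)$.

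With long-range forces $s$ may fail to be concave, and another reference system is needed. We use the sum of two gas phases,

$$\chi_M(x)=(1+x)_+^{\kappa}+(1+Mx)_+^{M\kappa}.$$

The sequence $\Omega_N(E)=\chi_M(E/N)$ is regular and has $s(0)=0$. Equivalence on it requires

$$S_N[\chi_M]/N\longrightarrow0\qquad(N\to\infty),\qquad M=2,3,\dots \tag{30}$$

Again the condition is sufficient. For any regular sequence with $y(u)>0$, put $\ell=u+C$. Convexity gives $y_N(u+\ell x)\le y_N(u)(1+x)_+$ for $x\le0$. For $0\le x\le1$ it gives $y_N(u+\ell x)\le y_N(u)+x\,y_N(u+\ell)$, and for $x\ge1$ we have the growth bound. Since $y_N(u)\to y(u)>0$, both of these last bounds are at most $y_N(u)(1+Mx)^M$ for one large $M$ and all large $N$. Hence $\Omega_N(Nu+N\ell x)\le\Omega_N(Nu)\chi_M(x)$ for all $x$, and

$$0\le S_N-\ln\Omega_N(Nu)\le S_N[\chi_M]. \tag{31}$$

This settles the question of equivalence.

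**Result 3.** *A sequence of orthodes is equivalent to the microcanonical ensemble on all regular sequences with concave entropy if and only if eq. (27) holds. It is equivalent on all regular sequences if and only if eq. (30) holds.*

Under equivalence, $N^{-1}\int d'Q/T$ between any two such macroscopic states tends to its ordinary value. In particular, $\int_{u_1}^{u_2}du/T_N\to s(u_2)-s(u_1)$. If in addition the $S_N$ are concave in the energy and the volume, the temperature and the pressure converge pointwise wherever $s$ is differentiable, because derivatives of convergent concave functions converge there.

The criterion simplifies when a single orthode on some $\mathcal C_{\kappa_0}$ is used for all large $N$. We may then fix its additive constant once, so that $c_k$ is a single nondecreasing function. Equation (27) reads $c_{M\kappa}-c_\kappa=o(\kappa)$, which is implied by $c_k=o(k)$. The converse follows by taking $M=2$, summing over successive doublings of $N$, and using monotonicity. By eq. (21), we conclude that *such an orthode gives the ordinary entropy of all regular sequences with concave $s$ if and only if it gives the Sackur-Tetrode entropy per particle of the ideal gas.*

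For the Tsallis ensemble, eq. (25) verifies eq. (27) for every sequence of indices $0<q_N\le1$. To test eq. (30), take $\beta=M^2\kappa$ in eq. (7). We have $\chi_M(z/\beta)\le\exp(z/M^2)+\exp z$, and

$$\int h(z)\exp(\zeta z)\,dz=\exp\big[g(m)+m(\zeta-1-\ln\zeta)\big]\qquad(\zeta>0).$$

The constant subtracted in normalizing $S_N$ is nonnegative, because $Z\ge\varphi(0)$. Therefore

$$S_N[\chi_M]\le\ln2+g(m)+2m\ln M. \tag{32}$$

So the Tsallis ensemble also passes the second test whenever $N(1-q_N)\to\infty$, and in particular for the fixed $q<1$ of Ref. [3]. The canonical ensemble fails it, since its entropy is always concave in $U$ [14].

## 6. An inequivalent ensemble

It remains to see whether eq. (27) can fail for a rule that is the same for all large $N$. Fix $0<a<1/2$ and let $a\kappa>1$. With $A=\varphi^a$ and $B=\varphi^{1-a}$, define

$$W[\varphi]=\int A(-x)B'(x)\,dx,\qquad \sigma(x)=A'(x)B'(-x)+B'(x)A'(-x), \tag{33}$$

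and take $\rho_\varphi\propto\sigma(x)\,dx$. This density is even and compactly supported, so it defines an ensemble.

Along a process, $A$ and $B$ are jointly $C^1$. Indeed, $A'=a\kappa\,\varphi^{a-1/\kappa}(\varphi^{1/\kappa})'$ tends to zero with $\varphi$, since the last factor is locally bounded by convexity. The same holds for $\partial_tA$ by eq. (5), and likewise for $B$. Integrating by parts in the difference quotient, we find

$$\frac{dW}{dt}=\int\big[\partial_tA(x)\,B'(-x)+\partial_tB(x)\,A'(-x)\big]dx=\int\frac{\partial_t\varphi}{\varphi'}\,\sigma\,dx. \tag{34}$$

Similarly, $\int(\varphi/\varphi')\,\sigma\,dx=aW+(1-a)W=W$. The ratio of these two identities is eq. (6) for $S=\ln W$. At the ends of a process $W$ is continuous, because $A$ converges locally uniformly and $B'dx$ converges weakly on compact intervals. The ensemble is thus an exact orthode, and it obeys the ideal gas laws.

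However, the beta integral and Stirling's formula give

$$c_k=\ln\frac{2^k\,\Gamma(ak+1)\,\Gamma((1-a)k+1)}{\Gamma(k+1)},\qquad \frac{c_k}{k}\to a\ln 2a+(1-a)\ln2(1-a)>0, \tag{35}$$

so eq. (27) is violated.

The resulting thermodynamics can be computed for any regular sequence. By monotonicity of $A$ and $B$,

$$\sup_xA(-x)B(x)\le W\le\sum_{j\in\mathbb Z}A(-j)B(j+1),$$

and the sum has $O(N)$ nonzero terms. The locally uniform convergence of $y_N$ then gives

$$\frac{\ln W}{N}\to s_a(u)=\max_\xi\big[a\,s(u-\xi)+(1-a)\,s(u+\xi)\big]. \tag{36}$$

Let $f(T)=\inf_u[u-Ts(u)]$ be the ordinary free energy per particle, and let $f_a$ be the one obtained from $s_a$. Minimizing independently over $u-\xi$ and $u+\xi$, we reach the last result.

**Result 4.** *The ensemble (33) satisfies the Clausius relation and the ideal gas laws exactly, but its free energy per particle in the thermodynamic limit is*

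$$f_a(T)=\tfrac12f(2aT)+\tfrac12f\big(2(1-a)T\big). \tag{37}$$

This free energy is additive over independent subsystems, like the ordinary one, yet its predictions are different. A first-order transition at $T_c$ is replaced by two, at $T_c/(2a)$ and $T_c/[2(1-a)]$, each with half of the jump in energy. The second virial coefficient $B_2(T)$ is replaced by

$$a\,B_2(2aT)+(1-a)\,B_2\big(2(1-a)T\big). \tag{38}$$

For hard spheres with a square well of depth $\epsilon$, one has $B_2=b_0-b_1[\exp(\epsilon/T)-1]$ with $b_1>0$. Then $TB_2(T)$ is strictly concave, and the coefficient (38) is strictly smaller than $B_2(T)$ at every temperature.

## 7. Conclusion

We have described all classical ensembles, defined through the phase volume for all confining potentials, in which the physical temperature is an integrating divisor of the heat. Homogeneity, scale invariance and monotonicity are, up to approximation, the only restrictions on their entropies. The form invariance and the gas laws found in Ref. [3] hold in all these ensembles, and they do not imply ordinary thermodynamics for real gases. For systems with concave entropy, what is necessary and sufficient is the fluctuation condition (27) on noninteracting gases. Condition (30) plays the same role when concavity is dropped.

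The equivalence established here concerns the entropy and the Clausius integrals. Pointwise convergence of the temperature and the pressure has been obtained only under an additional concavity assumption. Quantum systems are not treated, nor are ensembles such as that of Tsallis with $q>1$, which cannot be normalized for all potentials.
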